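\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Kb}{\mathbf{K}^b}
\newcommand{\CM}{\mathit{CM}_k}
\newcommand{\LM}{\mathit{LM}_k}
\newcommand{\Kn}{\operatorname{K}_0}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
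\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Functional equations for integral motivic zeta functions]{Functional equations for zeta functions with values in integral motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kapranov's zeta function with values in the Grothendieck ring of Chow motives endowed with an $\ell$-adic lattice. For an abelian variety, and more generally for a variety with finite dimensional motive, it is a product of rational functions in $T,T^\ell,T^{\ell^2},\dots$, each of which satisfies a functional equation. If the lattices are forgotten, only the first factor survives and one recovers Heinloth's theorem. For a complex abelian variety of dimension at least two, no factor is trivial and the product is irrational.
\end{abstract}
\maketitle

\section{Introduction}

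Let $X$ be a smooth projective variety over a field $k$, and let $\mu$ be a ring homomorphism defined on the Grothendieck ring of $k$-varieties. Kapranov \cite{Kapranov} attaches to these data the \emph{zeta function}
$$\sum_{n=0}^\infty\mu(\Sym^nX)T^n.$$
For curves, and for field-valued $\mu$ with $\mu(\A^1)\ne0$, he proves rationality and a functional equation, and he asks what happens in higher dimension.

Heinloth \cite{Heinloth} treats abelian varieties, taking values in the Grothendieck ring $\Kn(\CM)$ of Chow motives with \emph{rational} coefficients. There the zeta function is $Z_X(T)=\sum[\Sym^nh(X)]T^n$. For an abelian variety $A$ of dimension $g\ge1$ she shows that $Z_A(T)=P(T)/Q(-T)$, where the polynomials $P$ and $Q$ satisfy
\begin{equation}\label{heinloth}
P\Bigl(\frac1{\LL^gT}\Bigr)=T^{-f}\LL^{-\frac{gf}2}P(T),\qquad
Q\Bigl(\frac1{\LL^gT}\Bigr)=T^{-e}\LL^{-\frac{ge}2}Q(T).
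\end{equation}
Here $e=f=2^{2g-1}$ and $\LL$ is the Lefschetz motive. In particular $Z_A$ is invariant under $T\mapsto1/(\LL^gT)$. For any motive which is finite dimensional in the sense of Kimura and O'Sullivan, rationality is due to Andr\'e \cite[Ch.~13]{Andre} and the functional equation to Kahn \cite{Kahn}.

For finer invariants, rationality can fail. Larsen and Lunts \cite{LL04} show this for surfaces, and Shein \cite{Shein} in higher dimension, using invariants which vanish on $\A^1$. In \cite{LL20}, Larsen and Lunts give a K3 surface over $\Q$ whose zeta function stays irrational when $[\A^1]$ is inverted. They take values in mod $\ell$ Galois representations up to direct sums, and show that for large $\ell$ the expected formula breaks down at the coefficient of $T^\ell$.

\medskip

In this note we find the formula which holds instead. Let $k$ be perfect, and let $\ell$ be any prime invertible in $k$. We consider pairs consisting of a finite dimensional Chow motive and a lattice in its $\ell$-adic cohomology, and denote by $K$ their Grothendieck ring with respect to direct sums. For an abelian variety $A$, the varieties $\Sym^nA$ turn out to have classes in $K$. This gives a zeta function $\cZ_A(T)\in K[[T]]$ which lifts $Z_A(T)$.

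\begin{thm}[Theorem \ref{main}, Corollary \ref{abelian}]\label{intro1}
Let $A$ be an abelian variety of dimension $g\ge1$ over $k$. Then
$$\cZ_A(T)=\prod_{j=0}^\infty R_j(T)\quad\text{in }K[[T]],$$
where $R_j$ is a rational function of $T^{\ell^j}$ with $R_j(0)=1$, and
$$R_j\Bigl(\frac1{\LL^gT}\Bigr)=R_j(T)\quad\text{for all }j\ge0.$$
The factor $R_0$ equals $P(T)/Q(-T)$ for polynomials $P,Q\in1+TK[T]$ satisfying \eqref{heinloth}. All other factors map to $1$ in $\Kn(\CM)[[T]]$.
\end{thm}

Theorem \ref{main} gives such a formula for every smooth projective variety with finite dimensional motive, so it refines Kahn's result as well. If only the Galois lattices are kept, it holds for all smooth projective varieties (Remark \ref{galois}).

Our second result shows that the infinite product cannot be shortened.

\begin{thm}[Theorem \ref{irrational}]\label{intro2}
Let $k\subseteq\C$ and $g\ge2$. For every prime $\ell$, all the factors $R_j$ are different from $1$. Moreover, $\cZ_A$ is irrational, even after applying a suitable field-valued invariant $\mu$ with $\mu(\A^1)\ne0$.
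\end{thm}

In particular, for such $A$ the coefficient field $\Q$ in Heinloth's theorem cannot be replaced by any proper subring.

Two questions are left open. We do not know whether the product formula lifts from $K$ to the Grothendieck ring of Chow motives with coefficients in $\Z_{(\ell)}$, where we only prove Corollary \ref{adm}. In positive characteristic we do not determine exactly when the product is finite (compare Remark \ref{finite}).

The ring $K$ is introduced in Section \ref{lattices}. In Section \ref{adams} we adapt a factorization theorem of Bryant from modular representation theory. It explains why only powers of $\ell$ occur. The geometric input is in Section \ref{sym}, and the two theorems are proved in Sections \ref{product} and \ref{irr}.

\section{Motives with lattices}\label{lattices}

Throughout, $k$ is a perfect field, $\ell$ is a prime invertible in $k$, and $\Lambda=\Z_{(\ell)}$. Varieties are quasi-projective and may be reducible. A \emph{tensor category} is a pseudo-abelian $\Lambda$-linear symmetric monoidal category, and $\Kn$ denotes its Grothendieck ring with respect to direct sums.

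\subsection{The value ring}

Let $\CM(\Lambda)$ and $\CM$ be the categories of Chow motives with coefficients in $\Lambda$ and in $\Q$. Let $\LM$ be the category of pairs $V=(M,\Gamma)$, where $M\in\CM$ and $\Gamma$ is a graded Galois stable $\Z_\ell$-lattice in $H^*(M_{\bar k},\Q_\ell)$. Morphisms are morphisms of Chow motives which respect the lattices. Similar categories are used in \cite{MR}. This is a rigid tensor category. Integral cohomology modulo torsion, and forgetting the lattice, define tensor functors
$$\CM(\Lambda)\longrightarrow\LM\longrightarrow\CM.$$
We write $h(X)$ and $\LL$ for the usual objects in all three categories.

Recall that $M\in\CM$ is \emph{finite dimensional} if $M=M^+\oplus M^-$ with $\Alt^iM^+=0$ and $\Sym^iM^-=0$ for large $i$. Such motives are stable under sums, summands, duals and tensor products, and their homologically trivial endomorphisms are nilpotent \cite{Kimura}. We call $(M,\Gamma)$ finite dimensional if $M$ is. Let $K$ be the Grothendieck ring of these objects, and write $\bar x$ for the image of $x\in K$ in $\Kn(\CM)$.

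We need one auxiliary ring. Replace each group of morphisms of $\LM$ by the $\Z_\ell$-span of the maps it induces on the lattices, and pass to the pseudo-abelian envelope. Let $\widehat K$ be the Grothendieck ring of the resulting category. The Krull--Schmidt theorem holds there, so the indecomposable objects form a $\Z$-basis of $\widehat K$. Since $\LL$ shifts the grading, $\widehat K$ is even free over $\Z[\LL,\LL^{-1}]$.

\begin{lem}\label{detect}
Finite dimensional objects of $\LM$ with the same class in $\widehat K$ are isomorphic. So are finite dimensional objects of $\CM$ with the same class in $\Kn(\CM)$.
\end{lem}

\begin{proof}
Let $V$ and $V'$ have the same class in $\widehat K$. By Krull--Schmidt, some $\Z_\ell$-linear combination of morphisms $V\to V'$ is bijective on the lattices. This persists if the coefficients are replaced by integers congruent to them modulo $\ell$. So there are morphisms in both directions which are bijective on the lattices.

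It remains to see that an endomorphism $\alpha$ of a finite dimensional motive is invertible if it is so on cohomology. The traces of the powers of $\alpha$ on even and on odd cohomology are rational. Hence by Cayley--Hamilton there is $\beta\in\Q[\alpha]$ such that $1-\alpha\beta$ is homologically trivial, and therefore nilpotent. The second assertion is proved in the same way, using $\Q_\ell$-spans.
\end{proof}

Thus $K$ is torsion free, and it embeds in $\Kn(\LM)$ and in $\widehat K$.

\subsection{Exterior powers}

Let $V=(M,\Gamma)$ be finite dimensional. The cohomology of $M^+$ is even and that of $M^-$ is odd. As $\Gamma$ is graded, we get a decomposition $V=V^+\oplus V^-$ into an \emph{even} and an \emph{odd} object. It is unique up to isomorphism by Lemma \ref{detect}. Put
$$\lambda^iV=(\Alt^iM,\textstyle\bigwedge^i\Gamma)\ \text{ for even }V,\qquad
\lambda^iV=(\Sym^iM,\textstyle\bigwedge^i\Gamma)\ \text{ for odd }V.$$
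In both cases the lattice is the image of $\Gamma^{\otimes i}$, and $\lambda^iV=0$ if $i$ exceeds the rank of $\Gamma$. The formula
$$R([V],T)=\frac{\sum_i[\lambda^iV^-]T^i}{\sum_i[\lambda^iV^+](-T)^i}$$
extends to a group homomorphism $K\to1+TK[[T]]$. It satisfies $R(x,T)=1+xT+\cdots$ and $R(\LL x,T)=R(x,\LL T)$. By \cite[Lemma 4.1]{Heinloth}, $R([V],T)$ maps to $\sum[\Sym^nM]T^n$ in $\Kn(\CM)[[T]]$. In particular $R(x,T)$ maps to $1$ if $\bar x=0$.

By a \emph{rational function} over $K$ we mean a quotient of polynomials in which the highest and lowest nonzero coefficients of the denominator are units. The substitutions $T\mapsto1/(\LL^dT)$ act on rational functions.

Let $e$ and $f$ be the ranks of $V^+$ and $V^-$, and put $\det V=[\lambda^eV^+][\lambda^fV^-]^{-1}$. The two factors are invertible by \cite[Lemma 1]{Kahn}. We obtain homomorphisms $e,f\colon K\to\Z$ and $\det\colon K\to K^\times$. The following lemma is Kahn's functional equation with lattices added.

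\begin{lem}\label{fe}
Let $x\in K$. The coefficients of $R(x^\vee,T)$ are the duals of those of $R(x,T)$, and
$$R(x^\vee,T^{-1})=(-1)^{e(x)}\det(x)\,T^{e(x)-f(x)}R(x,T).$$
If $\bar x=0$, then $e(x)=f(x)=0$ and $\det(x)=1$.
\end{lem}

\begin{proof}
Let $V$ be even or odd, of rank $b$. Then
$$\lambda^i(V^\vee)\cong(\lambda^iV)^\vee\cong\lambda^{b-i}V\otimes(\lambda^bV)^\vee.$$
Indeed, the natural pairings give isomorphisms of the underlying motives \cite[Lemma 2]{Kahn}. Up to nonzero rational factors, they induce the usual perfect pairings between exterior powers of $\Gamma$ and $\Gamma^\vee$. Summing over $i$ gives the first two assertions.

If $x=[V]-[V']$ and $\bar x=0$, then $V$ and $V'$ have isomorphic motives by Lemma \ref{detect}. The last assertion follows, because any two lattices in a motive of rank one differ by a power of $\ell$, and so define isomorphic objects.
\end{proof}

\section{Adams operations}\label{adams}

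We first recall some facts on Burnside rings \cite[\S\S80--81]{CR}. Let $G$ be a finite group. An element of the Burnside algebra $B(G)_\Q$ is determined by its \emph{marks}, the numbers of fixed points of the subgroups of $G$. These can be prescribed arbitrarily on conjugacy classes. We write $G_\ell$ for a Sylow $\ell$-subgroup of $G$. A group $H$ is \emph{hypoelementary} if $H_\ell$ is normal and $H/H_\ell$ is cyclic. By Conlon's theorem, two finite $G$-sets with the same marks at all hypoelementary subgroups have isomorphic permutation modules over $\Lambda$.

Let $m$ be prime to $\ell$, and let $C_m$ be the cyclic group of order $m$. Let
$$\pi_m=\sum_{a\mid m}c_a[C_m/C_a]\in B(C_m)_\Q$$
be the element with mark $m/\varphi(m)$ at $C_m$ and mark $0$ at all proper subgroups. For an object $V$ of a tensor category $\cA$ put
$$\psi^m[V]=\sum_{a\mid m}c_a[(V^{\otimes m})^{C_a}]\in\Kn(\cA)_\Q.$$
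This is the construction of Adams operations by cyclic powers; compare \cite{Benson}. It commutes with tensor functors, covariant or contravariant.

\begin{lem}\label{additive}
The operation $\psi^m$ is additive. It commutes with the Euler characteristic $\Kn(\Kb(\cA))\to\Kn(\cA)$, where $\Kb(\cA)$ is the homotopy category of bounded complexes.
\end{lem}

\begin{proof}
The mixed terms in $(V\oplus V')^{\otimes m}$ are induced from proper subgroups of $C_m$, and $\pi_m$ restricts to zero on these. This proves additivity. For a complex $V$, the Euler characteristic of $\psi^m[V]$ does not depend on the differential. It changes sign under a shift, since $V\oplus V[1]$ has the same terms as a contractible complex. The second assertion follows.
\end{proof}

Let $\Phi\in1+T\Kn(\cA)[[T]]$, and write $T\Phi'/\Phi=\sum w_nT^n$. We call $\Phi$ \emph{admissible} if
$$w_{mq}=\psi^m(w_q)\quad\text{in }\Kn(\cA)_\Q$$
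for all $q\in\{1,\ell,\ell^2,\dots\}$ and all $m$ prime to $\ell$. The admissible series form a group, which is stable under $T\mapsto T^\ell$.

Let $\cP$ be the pseudo-abelian envelope of the direct sum, over $n\ge0$, of the categories of permutation $\Lambda[S_n]$-modules. Induction from $S_a\times S_b$ to $S_{a+b}$ makes $\cP$ a tensor category. Let $h_n\in\Kn(\cP)$ be the class of the trivial $\Lambda[S_n]$-module. The next statement is a universal form of Bryant's factorization theorem for modular representations \cite[Theorem 5.4]{Bryant}.

\begin{prop}\label{universal}
The series $\sum_{n\ge0}h_nT^n$ is admissible.
\end{prop}

\begin{proof}
Lift $h_n$ to the one point set in the ring $\bigoplus_nB(S_n)_\Q$, whose product is given by induction. Let $p_n\in B(S_n)_\Q$ have mark $n$ at the transitive subgroups and $0$ elsewhere. The mark of $\sum_{i=1}^np_ih_{n-i}$ at a subgroup is the sum of the lengths of its orbits, that is, $n$. So this sum equals $nh_n$, and $p_n$ lifts $w_n$.

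For an $S_q$-set $S$, the class $\psi^m[\Lambda[S]]$ is represented by $\Ind_{S_q\wr C_m}^{S_{mq}}(S^m\times\pi_m)$. The mark of $S^m\times\pi_m$ at $H\subseteq S_q\wr C_m$ vanishes unless $H$ maps onto $C_m$. In that case it equals $\frac m{\varphi(m)}|S^{H_1}|$, where $H_1$ is the projection of $H\cap S_q^m$ to the first factor. Now $H$ is transitive on the $mq$ points if and only if it maps onto $C_m$ and $H_1$ is transitive.

By linearity, $\psi^m(w_q)$ is therefore represented by an element of $B(S_{mq})_\Q$ whose mark is $0$ at intransitive subgroups and $\frac{mq}{\varphi(m)}\nu(H)$ at a transitive subgroup $H$. Here $\nu(H)$ is the number of fixed points of $H$ on $S_{mq}/(S_q\wr C_m)$. It counts $H$-stable partitions into $m$ blocks of size $q$, together with an $m$-cycle on the set of blocks which commutes with $H$.

Let $H$ be transitive and hypoelementary. The orbits of $H_\ell$ have equal length, a power of $\ell$, and their number is prime to $\ell$. So there are $m$ of them, of length $q$. For a partition as above, $H$ permutes the blocks through a group of order $m$, so the blocks must be these orbits. The cyclic group $H/H_\ell$ permutes the orbits transitively, and exactly $\varphi(m)$ of the $m$-cycles commute with it. Hence $\nu(H)=\varphi(m)$. Our element thus has the same marks as $p_{mq}$ at all hypoelementary subgroups, and Conlon's theorem applies.
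\end{proof}

\begin{cor}\label{Radm}
For every $x\in K$ the series $R(x,T)$ is admissible.
\end{cor}

\begin{proof}
Let $V=(M,\Gamma)$ be odd. Send a permutation module $\Pi$ of $S_n$ to the motive $\Pi_\Q\otimes_{S_n}M^{\otimes n}$, with the image of $\Pi\otimes\Gamma^{\otimes n}$ as lattice. This is a tensor functor on $\cP$ which takes $h_n$ to $[\lambda^nV]$. So $R([V],T)$ is admissible.

For even $V$, apply the same construction to the complex $V[1]$. Because of the Koszul sign, $h_n$ now goes to $(\lambda^nV)[n]$. By Lemma \ref{additive}, $R([V],T)^{-1}$ is admissible.
\end{proof}

\section{Symmetric powers of varieties}\label{sym}

\subsection{Weight complexes}

A variety $Y$ has a motive and a motive with compact support in Voevodsky's category of geometric motives with coefficients in $\Lambda$. See \cite{Voevodsky}, and \cite{Kelly} in positive characteristic. Bondarko's weight complex functor \cite{Bondarko} is exact, and it is symmetric monoidal by \cite[Corollary 4.5]{Aoki}. Applying it gives complexes $\bh(Y)$ and $\bh_c(Y)$ in $\Kb(\CM(\Lambda))$. Let $\chi(Y)$ and $\chi_c(Y)$ be their Euler characteristics in $\Kn(\CM(\Lambda))$. In characteristic zero, $\chi_c$ is the invariant of Gillet and Soul\'e \cite{GS}. We use the following known properties.

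\begin{enumerate}
\item[(W1)] The two complexes agree for projective $Y$, and equal $h(Y)$ if $Y$ is also smooth. Both are multiplicative and invariant under universal homeomorphisms. The functor $\bh$ is $\A^1$-invariant and has Mayer--Vietoris triangles, and $\bh_c$ has localization triangles. For a Zariski locally trivial $\A^r$-bundle $E\to Y$ there are natural isomorphisms $\bh(E)\cong\bh(Y)$ and $\bh_c(E)\cong\LL^r\otimes\bh_c(Y)$. If $Y$ is smooth of pure dimension $r$, then $\chi(Y)=\LL^r\chi_c(Y)^\vee$.
\item[(W2)] If $\dim Y\le r$, the terms of $\bh_c(Y)$ can be chosen to be summands of motives of smooth projective varieties of dimension at most $r$ \cite[\S4.1]{BS}.
\item[(W3)] Let a finite group $G$ act on $Y$, and put $Y_S=(Y\times S)/G$ for a finite $G$-set $S$. Then $\bh(Y_S)$ and $\bh_c(Y_S)$ are additive functors of the $\Lambda[G]$-module $\Lambda[S]$, compatibly with products.
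\end{enumerate}

For (W3), recall that the sheaf with transfers represented by $Y_S$ is the restriction of the qfh sheaf $\Lambda_{\mathrm{qfh}}(Y)\otimes_{\Lambda[G]}\Lambda[S]$; see \cite[\S6]{SV} and \cite[\S2.1]{VoevodskyEM}. For compact supports, apply this to an equivariant compactification and its boundary. In particular, the complexes of $Y/G$ are direct summands of those of $Y/G_\ell$. If $G_\ell$ is normal, they are the $G/G_\ell$-invariants. With rational coefficients they are the $G$-invariants of the complexes of $Y$.

From now on, $X$ is smooth and projective of pure dimension $d$. We put
$$s_n=\chi_c(\Sym^nX),\qquad\cZ_X(T)=\sum_{n\ge0}s_nT^n\in\Kn(\CM(\Lambda))[[T]].$$
This series maps to $Z_X(T)$ in $\Kn(\CM)[[T]]$. We keep the same notation for its images over $\Kn(\LM)$ and $\widehat K$.

\begin{cor}\label{adm}
The series $\cZ_X(T)$ is admissible over $\Kn(\CM(\Lambda))$.
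\end{cor}

\begin{proof}
By (W3), $\Lambda[S]\mapsto\bh((X^n\times S)/S_n)$ is a tensor functor on $\cP$. Apply Proposition \ref{universal} and Lemma \ref{additive}.
\end{proof}

\subsection{Finite dimensionality}

The class $s_n$ involves the exceptional loci of a desingularization. These cancel with rational coefficients, but need not cancel once lattices are taken into account. To control them we reduce to cyclic powers, as in \cite{VoevodskyEM}.

Let $k'$ be obtained from $k$ by adjoining the $\ell$-th roots of unity. Let $\cC_X\subseteq\CM$ be generated by $h(X)$, $h(\Spec k')$ and $\LL^{\pm1}$ under sums, summands and tensor products.

\begin{prop}\label{findim}
The complex $\bh(\Sym^nX)$ is isomorphic to one whose terms lie in $\cC_X$ after extending the coefficients to $\Q$. In particular, if $h(X)\in\CM$ is finite dimensional, then $\cZ_X(T)\in K[[T]]$.
\end{prop}

\begin{proof}
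Call a smooth projective $k'$-variety \emph{good} if its rational motive over $k'$ lies in $\cC_{X_{k'}}$. Let $\cV$ be the smallest class of $k'$-varieties which contains the good ones and has the following property: if $Z\subseteq Y$ is closed and two of $Z$, $Y$, $Y-Z$ lie in $\cV$, then so does the third. Products of good varieties are good, so $\cV$ is stable under products. We claim that it is also stable under $C(Y)=Y^\ell/C_\ell$.

For $Z\subseteq Y$ closed, $C(Y)$ is stratified by $C(Z)$, $C(Y-Z)$ and copies of $Z^a\times(Y-Z)^{\ell-a}$ with $0<a<\ell$. So it suffices to show $C(Y)\in\cV$ for $Y$ good and connected, say of dimension $r$. If $C(Y)$ is smooth, it is good. Otherwise its singular locus is the diagonal $Y$.

We use Bergh's theorem \cite[Theorem 1.2]{Bergh}. For a smooth tame stack with diagonalizable stabilizers, it provides a sequence of smooth blow-ups and root constructions after which the coarse space is smooth and the exceptional divisor has simple normal crossings. The sequence is functorial for smooth stabilizer preserving maps. Applied to $[Y^\ell/C_\ell]$, it gives a projective resolution $\widetilde Y\to C(Y)$ which is an isomorphism off $Y$, and such that the preimage $D$ of $Y$ is a simple normal crossings divisor.

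Let $U\subseteq Y$ be open, with an \'etale map to $\A^r$, and let $N$ be the quotient of $(\A^r)^\ell$ by its diagonal. Near the diagonal, $[U^\ell/C_\ell]\to[N/C_\ell]$ is smooth and stabilizer preserving. So $D|_U$ is the product of $U$ with the exceptional divisor of the resolution of $N/C_\ell$. The latter resolution is toric, by functoriality under a maximal split torus of $\GL(N)$ containing $C_\ell$. Hence every nonempty intersection of components of $D$ is a Zariski locally trivial bundle over $Y$ whose fiber is a smooth projective split toric variety. The fiber is cellular. By \cite[Proposition 1]{EG} and Manin's identity principle, the motive of the intersection is a sum of Tate twists of $h(Y)$. Thus these intersections are good, and $D\in\cV$.

With rational coefficients, the complexes of $D$, $Y$ and $C(Y)$ all lie in $\Kb(\cC_{X_{k'}})$. By localization, so does $h(\widetilde Y)$. A motive which is homotopy equivalent to a complex is a summand of its term of degree zero, so $\widetilde Y$ is good. Therefore $C(Y)-Y=\widetilde Y-D$ and $C(Y)$ lie in $\cV$. This proves the claim.

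The complexes described in the proposition form a triangulated subcategory of $\Kb(\CM(\Lambda))$ which is closed under summands. It contains the motive over $k$ of every good variety, hence $\bh_c(Y)$ for every $Y\in\cV$ viewed over $k$. The degree $[k':k]$ is prime to $\ell$. So by (W3), $\bh(\Sym^nX)$ is a summand of $\bh(X_{k'}^n/(S_n)_\ell)$. Since $(S_n)_\ell$ is a product of iterated wreath products of $C_\ell$, this quotient is a product of varieties $C(\cdots C(X_{k'})\cdots)$. It therefore lies in $\cV$.
\end{proof}

\subsection{Duality}

In characteristic zero the next proposition follows from a theorem of Burke \cite{Burke}. Our first step, like his, is Ekedahl's comparison of $\Sym^nX$ with the quotient stack \cite{Ekedahl}. The second step uses flags in place of resolution of singularities, so the proof works in any characteristic.

\begin{prop}\label{duality}
We have $s_n=\LL^{dn}s_n^\vee$ in $\widehat K$.
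\end{prop}

\begin{proof}
We compute in $\widehat K$. Embed $G=S_n$ in $\GL_n$ by permutation matrices, and put
$$W=(X^n\times\GL_n)/G,\qquad N=\tbinom n2,\qquad\gamma=\chi_c(\GL_n)=\LL^N\prod_{i=1}^n(\LL^i-1).$$
We will show
\begin{align}
\chi_c(W)&=\gamma s_n,\label{stepa}\\
\chi(W)&=(-1)^n\LL^{-N}\chi_c(W).\label{stepb}
\end{align}
The variety $W$ is smooth of dimension $dn+n^2$, and $\LL^{n^2}\gamma^\vee=(-1)^n\LL^{-N}\gamma$. So these equations and (W1) give $\gamma\LL^{dn}s_n^\vee=\gamma s_n$. As $\widehat K$ is free over $\Z[\LL^{\pm1}]$, we may then cancel $\gamma$.

For \eqref{stepa} we use Totaro's identity $\chi_c(\Sym^n(X\times\A^r))=\LL^{rn}s_n$ \cite[Lemma 4.4]{Goettsche}. It holds in any characteristic: over each multiplicity stratum of $\Sym^nY$, the variety $\Sym^n(Y\times\A^1)$ is a vector bundle of rank $n$ up to universal homeomorphism. Now $((X\times\A^r)^n\times\GL_n)/G$ is a vector bundle of rank $rn$ over $W$. Outside codimension $r$, it is also a $\GL_n$-torsor over $\Sym^n(X\times\A^r)$. By (W2), the indecomposable objects which occur in $\chi_c(W)-\gamma s_n$ have their lattices in degrees at most $2(dn+n^2-r)$. Since $r$ is arbitrary, \eqref{stepa} follows.

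For \eqref{stepb}, let $U\subset\GL_n$ be the group of unipotent upper triangular matrices, and put $W'=(X^n\times\GL_n/U)/G$. We first show
\begin{equation}\label{unipotent}
\chi(W)=\chi(W'),\qquad\chi_c(W)=\LL^N\chi_c(W').
\end{equation}
At the hypoelementary subgroups, the one point $G$-set has the same marks as a rational combination of orbits $G/H$ with $H$ hypoelementary. By Conlon's theorem and (W3), we may thus replace $G$ by such an $H$. The group $H_\ell$ acts freely on $\GL_n/U$. So the map between the two quotients by $H_\ell$ is a $U$-torsor, and it is $H/H_\ell$-equivariant. Taking $H/H_\ell$-invariants in the isomorphisms of (W1) gives \eqref{unipotent}.

It remains to prove $\chi(W')=(-1)^n\chi_c(W')$. More generally, let $B$ be a projective $G$-variety, and let $E\to B$ be the fiber product of the $\mathbb G_m$-torsors of equivariant line bundles $L_1,\dots,L_a$. We claim that
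$$\chi(E/G)=(-1)^a\chi_c(E/G).$$
This applies to $W'$, with $a=n$ and $B$ the product of $X^n$ and the flag variety. The claim is clear for $a=0$. For $a>0$, let $E'$ be defined by $L_1,\dots,L_{a-1}$, and let $\overline E=E'\times_B\mathbb P(L_a\oplus\cO)$. The induction hypothesis applies to $E'$, and also to $\overline E$ over the base $\mathbb P(L_a\oplus\cO)$. The complements of the two sections cover $\overline E/G$. Each of them contracts onto $E'/G$ by scalar multiplication, and their intersection is $E/G$. Hence
\begin{align*}
\chi(E/G)&=2\chi(E'/G)-\chi(\overline E/G)\\
&=(-1)^{a-1}\bigl(2\chi_c(E'/G)-\chi_c(\overline E/G)\bigr)=(-1)^a\chi_c(E/G).\qedhere
\end{align*}
\end{proof}

\section{The product formula}\label{product}

Every series in $1+TK[[T]]$ can be written uniquely as $\prod_{n\ge1}R(x_n,T^n)$ with $x_n\in K$. For a zeta function, only the powers of $\ell$ are needed.

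\begin{thm}\label{main}
Let $X$ be a smooth projective variety of pure dimension $d$ over $k$ whose rational Chow motive is finite dimensional. There are unique elements $y_0,y_1,\ldots\in K$ such that
$$\cZ_X(T)=\prod_{j=0}^\infty R_j(T),\qquad\text{where }R_j(T)=R(y_j,T^{\ell^j}).$$
We have $y_0=[h(X)]$ and
$$R_0\Bigl(\frac1{\LL^dT}\Bigr)=(-1)^{e}\det(y_0)\,T^{e-f}R_0(T),$$
where $e$ and $f$ are the sums of the even and of the odd Betti numbers of $X$. For $j\ge1$ we have $\bar y_j=0$ and
$$R_j\Bigl(\frac1{\LL^dT}\Bigr)=R_j(T).$$
\end{thm}

\begin{proof}
By Proposition \ref{findim} we can write $\cZ_X(T)=\prod_{n\ge1}R(x_n,T^n)$ with unique $x_n\in K$. Suppose that $x_n\ne0$ for some $n$ which is not a power of $\ell$, and take the least such $n$. The factors of smaller index are admissible by Corollary \ref{Radm}. So is $\cZ_X$, by Corollary \ref{adm} and the injectivity of $K_\Q\to\widehat K_\Q$. Hence
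$$\prod_{i\ge n}R(x_i,T^i)=1+x_nT^n+\cdots$$
is admissible. Write $n=mq$, with $q$ a power of $\ell$ and $m>1$ prime to $\ell$. For this series $w_q=0$, so $nx_n=w_n=\psi^m(w_q)=0$. Since $K$ is torsion free, this is a contradiction. We obtain the product formula with $y_j=x_{\ell^j}$, and $y_0=s_1=[h(X)]$.

Both $\cZ_X$ and $R_0$ map to $Z_X$ in $\Kn(\CM)[[T]]$, so $\prod_{j\ge1}R_j$ maps to $1$. Inductively, $\bar y_j=0$ and $R_j$ maps to $1$ for all $j\ge1$.

By Proposition \ref{duality}, $\cZ_X$ is fixed by the automorphism $\sum a_nT^n\mapsto\sum\LL^{dn}a_n^\vee T^n$ of $K[[T]]$. This automorphism takes $R(y,T^q)$ to $R(\LL^{dq}y^\vee,T^q)$. Uniqueness gives $y_j^\vee=\LL^{-dq}y_j$ for $q=\ell^j$. Therefore
$$R_j\Bigl(\frac1{\LL^dT}\Bigr)=R(\LL^{-dq}y_j,T^{-q})=R(y_j^\vee,T^{-q}),$$
and the functional equations follow from Lemma \ref{fe}.
\end{proof}

\begin{cor}\label{abelian}
Let $A$ be an abelian variety of dimension $g\ge1$. Then Theorem \ref{intro1} holds with
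$$P(T)=\sum_i[\lambda^ih(A)^-]T^i,\qquad Q(T)=\sum_i[\lambda^ih(A)^+]T^i.$$
\end{cor}

\begin{proof}
The motive of $A$ is finite dimensional \cite{Kimura}, and $e=f=2^{2g-1}$. By \cite[Proposition 5.1]{Heinloth} and Lemma \ref{detect}, the motives underlying $\lambda^eh(A)^+$ and $\lambda^fh(A)^-$ are $\LL^{ge/2}$ and $\LL^{gf/2}$. In rank one the lattice plays no role, so the same holds in $\LM$. Thus $\det(y_0)=1$. Poincar\'e duality gives $(h(A)^\pm)^\vee\cong\LL^{-g}\otimes h(A)^\pm$, and \eqref{heinloth} follows from Lemma \ref{fe}.
\end{proof}

\begin{rem}\label{galois}
Replace $K$ by the Grothendieck ring, with respect to direct sums, of all graded $\Z_\ell$-lattices with continuous Galois action. This ring is torsion free and receives a homomorphism from $\widehat K$. Exterior powers exist for all objects, so Proposition \ref{findim} is not needed. The proof above then applies to \emph{every} smooth projective $X$ of pure dimension, with $\bar y_j$ denoting the class of the underlying graded $\Q_\ell$-representation.
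\end{rem}

\begin{rem}\label{finite}
In two cases $\cZ_A=R_0$, so that $\cZ_A$ itself is rational and satisfies the functional equation. If $g=1$, this holds because $\Sym^nA$ is a $\mathbb P^{n-1}$-bundle over $A$ for $n\ge1$.

It also holds if $k$ is algebraically closed of positive characteristic and $A$ is supersingular. Then the even cohomology of all powers of $A$ is spanned by algebraic classes. So the endomorphisms of any $M\in\cC_A$ are dense in the graded endomorphisms of its cohomology, and all lattices in $M$ define isomorphic objects. By Proposition \ref{findim}, the $y_j$ involve only motives in $\cC_A$. Hence $\bar y_j=0$ implies $y_j=0$.
\end{rem}

\section{Irrationality}\label{irr}

In this section $k$ is a subfield of $\C$.

\begin{thm}\label{irrational}
There is a ring homomorphism $\mu$ from $\Kn(\LM)$ to a field, with $\mu(\LL)$ transcendental over $\Q$, which has the following properties for every abelian variety $A$ of dimension $g\ge2$.
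\begin{enumerate}
\item[(i)] The elements of Theorem \ref{main} satisfy $\mu(y_j)\ne0$ for all $j\ge0$.
\item[(ii)] The series $\mu(\cZ_A(T))$ is not rational.
\end{enumerate}
\end{thm}

Composing with $\chi_c$ makes $\mu$ an invariant of varieties with $\mu(\A^1)\ne0$. So this proves Theorem \ref{intro2}.

\subsection{A refinement of the Hodge polynomial}

Fix an isomorphism $\overline\Q_\ell\cong\C$. It defines a valuation $\val\colon\C^\times\to\Q$ with $\val(\ell)=1$. Let $\cO$ be the valuation ring.

For $(M,\Gamma)\in\LM$, the module $\Gamma\otimes\cO$ is a lattice in the complex Betti cohomology $\bigoplus H^{a,b}$ of $M$. The space $H^{a,b}$ is a graded piece both of the Hodge filtration $F$ and of its conjugate $\overline F$. It therefore inherits two $\cO$-lattices, $\Gamma'$ from $F$ and $\Gamma''$ from $\overline F$. By the elementary divisor theorem there are a basis $(\theta_i)$ of $\Gamma''$ and scalars $c_i$ such that $(c_i\theta_i)$ is a basis of $\Gamma'$. We call $(\theta_i)$ an \emph{adapted basis} and the numbers $\val(c_i)$ its \emph{exponents}. They do not depend on the choice of the basis. Put
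$$\mu(M,\Gamma)=\sum_{a,b}(-1)^{a+b}u^av^b\sum_it^{\val(c_i)}\in\Z[u^{\pm1},v^{\pm1},t^\Q].$$
This ring is a domain, and the field in the theorem is its field of fractions.

Each of $F$ and $\overline F$ induces a filtration of $\Gamma\otimes\cO$ by direct summands. So $\Gamma'$ and $\Gamma''$ are compatible with tensor products, duals and exterior powers. It follows that $\mu$ is a ring homomorphism with $\mu(\LL)=uv$, that duality inverts $u$, $v$ and $t$, and that
\begin{equation}\label{exp}
\mu(R(x,T))=\Exp(\mu(x),T).
\end{equation}
Here $\Exp(\sum n_im_i,T)=\prod(1-m_iT)^{-n_i}$ for integers $n_i$ and monomials $m_i$.

Let $Y$ be smooth and projective. On $H^{a,0}(Y)$, the lattice $\Gamma'$ consists of the forms whose periods lie in $\cO$. The lattice $\Gamma''$ is spanned by the $(a,0)$-components of the integral classes. Both are preserved by pullback along rational maps and by traces along generically finite dominant rational maps, because these operations are given by integral correspondences.

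\begin{lem}\label{integral}
Let $X$ be a connected smooth projective complex variety, let $x\in H^2(X,\Z)$, and let $Y$ be a projective resolution of $\Sym^nX$. There is a class in $H^{2n}(Y,\Z)$ whose $(2n,0)$-component pulls back to $(x^{2,0})^{\otimes n}$ on $X^n$.
\end{lem}

\begin{proof}
Let $L_x$ be the topological line bundle with first Chern class $x$. Let $I\subset X\times Y$ be the closure of the incidence variety over the generic point of $Y$. Let $\xi$ be the direct image of $[\cO_I]\cdot[L_x]$ in the topological $K$-theory of $Y$. Over a dense Zariski open subset of $X^n$, the incidence variety becomes the disjoint union of the graphs of the $n$ projections. By Riemann--Roch, the pullback of $\xi$ to this subset has Chern character $\sum_i\exp(\mathrm{pr}_i^*x)$. So $c_n(\xi)$ pulls back there to $x^{\otimes n}$ in rational cohomology. A rational class on $X^n$ which vanishes on a dense Zariski open subset has no $(2n,0)$-component. Hence $c_n(\xi)$ is the required class.
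\end{proof}

\subsection{Abelian varieties}

Let $A$ have dimension $g\ge2$, and let $Y_n$ be a projective resolution of $\Sym^nA$. By (W2), $\mu(s_n)$ is a polynomial in $u$ and $v$. By \eqref{exp} and induction, so is $\mu(y_j)$. We write $\mu_0$ for the value of $\mu$ at $v=0$.

Put $\Omega=\bigoplus_aH^{a,0}(A)=\Omega^+\oplus\Omega^-$, split according to the parity of $a$. Choose an adapted basis $\theta_1,\dots,\theta_g$ of $H^{1,0}(A)$ with exponents $d_1\ge\dots\ge d_g$. The wedge products $\theta_I$, for $I\subseteq\{1,\dots,g\}$, form an adapted basis of $\Omega$ with exponents $d_I=\sum_{i\in I}d_i$. Let $\delta=(d_1+d_2)/2$. Then
\begin{equation}\label{concave}
d_I\le|I|\,\delta\quad\text{whenever }|I|\text{ is even.}
\end{equation}
Define a degree on $\Z[u,t^\Q]$ by $\deg(u^at^c)=c-a\delta$, taking the maximum over the monomials which occur.

\begin{lem}\label{factorial}
We have
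$$\sum_n\mu_0(s_n)T^n=\prod_{|I|\text{ odd}}(1-u^{|I|}t^{d_I}T)\cdot\sum_nb_nT^n,\qquad\text{where }\deg b_n=\val(n!).$$
\end{lem}

\begin{proof}
The difference $s_n-[h(Y_n)]$ is a combination of classes of varieties of dimension less than $gn$. So its image under $\mu$ involves only powers $v^b$ with $b<gn$. By Proposition \ref{duality} and Poincar\'e duality for $Y_n$, it then involves only powers with $b>0$. Hence $\mu_0(s_n)$ is computed by the two lattices on
$$\Omega_n=\bigoplus_aH^{a,0}(Y_n)=(\Omega^{\otimes n})^{S_n}.$$
The last equality holds because invariant forms extend to a resolution of the quotient.

We first split off the odd forms. The traces along $Y_a\times Y_b\dashrightarrow Y_{a+b}$ define the shuffle product on $\Omega_\bullet=\bigoplus_n\Omega_n$. It makes $\Omega_\bullet$ the free graded commutative algebra on the $\theta_I$. The derivation $\partial_I=\partial/\partial\theta_I$ is the pullback along $A\times Y_{n-1}\dashrightarrow Y_n$, followed by taking the coefficient of $\theta_I$. Consider either of the two lattices, and let $c\theta_I$ be the corresponding basis vector in $\Omega$. Then this lattice in $\Omega_\bullet$ is preserved by $c^{-1}\partial_I$ and by multiplication with $c\theta_I$.

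For odd $|I|$, these two operators have square zero and anticommutator $1$. So $\Omega_\bullet=(\C\oplus\C\theta_I)\otimes\ker\partial_I$, compatibly with both lattices. Repeating this for all odd $|I|$ gives the stated factorization. The coefficient $b_n$ is the sum of the monomials $u^at^c$, where $c$ runs through the exponents on the $a$-forms in
$$\Omega_n^+=((\Omega^+)^{\otimes n})^{S_n}.$$
All signs in this sum are positive, so nothing cancels.

For the upper bound, let $\pi\colon A^n\dashrightarrow Y_n$ be the natural map. Let $\eta\in\Omega_n^+\cap\Gamma''$ be an $a$-form, and let $\val(c)=a\delta$. Then $\pi^*\eta\in\Gamma''$, and $c\,\pi^*\eta\in\Gamma'$ by \eqref{concave}. Taking the trace gives $n!\,c\,\eta\in\Gamma'$. Hence $\deg b_n\le\val(n!)$.

For the lower bound, put $\omega=\theta_1\wedge\theta_2$. It is an $\cO$-linear combination of $(2,0)$-components of integral classes. The power $(\omega_1+\omega_2)^{\otimes n}$ of a sum of $2$-forms is the sum of the shuffle products of $\omega_1^{\otimes a}$ and $\omega_2^{\otimes(n-a)}$. So Lemma \ref{integral} shows that $\omega^{\otimes n}\in\Omega_n^+\cap\Gamma''$.

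On the other hand, $\omega$ has a period of valuation $-2\delta$. Let $\Sigma\subseteq A_\C$ be a smooth complete intersection surface. By the Lefschetz theorem and Poincar\'e duality, this period equals $\int_\Sigma\omega\cup x$ for some $x\in H^2(\Sigma,\Z)$. Let $Y$ be a projective resolution of $\Sym^n\Sigma$; it has dimension $2n$. Pull $\omega^{\otimes n}$ back along $Y\dashrightarrow Y_n$, and pair it with the class which Lemma \ref{integral} attaches to $x$. Only the $(0,2n)$-component of this class contributes, and we obtain the period
$$\frac1{n!}\Bigl(\int_\Sigma\omega\cup x\Bigr)^n.$$
Thus $c\,\omega^{\otimes n}\in\Gamma'$ forces $\val(c)\ge2n\delta+\val(n!)$. Hence $\deg b_n\ge\val(n!)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irrational}]
(i) Clearly $\mu(y_0)\ne0$. Put $z_0=b_1$ and $z_j=\mu_0(y_j)$ for $j\ge1$. By Theorem \ref{main}, \eqref{exp} and Lemma \ref{factorial},
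$$\sum_nb_nT^n=\prod_{j\ge0}\Exp(z_j,T^{\ell^j}).$$
We show by induction that $\deg z_j=\val(\ell^j!)$. This holds for $j=0$. The coefficient of $T^a$ in $\Exp(z,T)$ has degree at most $a\deg z$, and the ratio
$$\frac{\val(\ell^i!)}{\ell^i}=\frac{1-\ell^{-i}}{\ell-1}$$
increases strictly with $i$. So the coefficient of $T^{\ell^j}$ in the product over $i<j$ has degree less than $\val(\ell^j!)$. This coefficient is $b_{\ell^j}-z_j$. Hence $\deg z_j=\deg b_{\ell^j}=\val(\ell^j!)$, and in particular $z_j\ne0$.

(ii) Suppose that $\mu(\cZ_A)$ is rational. Then its coefficients satisfy a nontrivial linear recurrence over $\Z[u,v,t^\Q]$. After dividing by a power of $v$, the recurrence stays nontrivial at $v=0$. So $\sum b_nT^n$ is rational over the field of fractions of $\Z[u,t^\Q]$, and the sequence $a_n=t^{-n/(\ell-1)}b_n$ satisfies a linear recurrence, of order $r$ say.

On this field, $|x|=2^{\deg x}$ is a non-archimedean absolute value. Let $\sigma(n)$ be the sum of the digits of $n$ in base $\ell$. By Legendre's formula for $\val(n!)$,
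$$|a_n|=2^{-\sigma(n)/(\ell-1)}\le1.$$
So the shifts of $(a_n)$ span a finite dimensional space of bounded sequences, each determined by its first $r$ terms. Among the first $r$ coordinate functions choose a basis of the dual space, and expand in the basis dual to it. We find a constant $c$ such that
$$|a_{n+r}|\le c\max_{0\le i<r}|a_{n+i}|\quad\text{for all }n\ge0.$$
Take $n=\ell^j-r$ and let $j\to\infty$. The left side is always $2^{-1/(\ell-1)}$. The right side tends to $0$, because $\sigma(\ell^j-i)\to\infty$ for each fixed $i\ge1$. This is a contradiction.
\end{proof}

\begin{cor}
Let $A$ be an abelian variety over $k\subseteq\C$, and let $\Lambda'$ be a subring of $\Q$. The zeta function of $A$ with values in the Grothendieck ring of Chow motives with coefficients in $\Lambda'$ is a quotient of polynomials with constant term $1$ if and only if $\Lambda'=\Q$ or $\dim A\le1$.
\end{cor}

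\begin{proof}
The positive cases are the theorems of Heinloth and Kapranov. A proper subring of $\Q$ is contained in some $\Z_{(\ell)}$, so Theorem \ref{irrational} gives the converse.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andre} Y. Andr\'e, \emph{Une introduction aux motifs}, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.

\bibitem{Aoki} K. Aoki, \emph{The weight complex functor is symmetric monoidal}, Adv. Math. 368 (2020); arXiv:1904.01384.

\bibitem{Benson} D. J. Benson, \emph{Lambda and psi operations on Green rings}, J. Algebra 87 (1984), 360--367.

\bibitem{Bergh} D. Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. 153 (2017), 1257--1315; arXiv:1409.5713.

\bibitem{Bondarko} M. V. Bondarko, \emph{$\Z[1/p]$-motivic resolution of singularities}, Compos. Math. 147 (2011), 1434--1446.

\bibitem{BS} M. V. Bondarko and V. A. Sosnilo, \emph{On Chow-weight homology of geometric motives}, Trans. Amer. Math. Soc. 375 (2022); arXiv:1411.6354.

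\bibitem{Bryant} R. M. Bryant, \emph{Free Lie algebras and Adams operations}, J. London Math. Soc. 68 (2003), 355--370.

\bibitem{Burke} A. Burke, \emph{Involution on the graded Grothendieck ring of varieties and $\mathbb D$-singularities}, arXiv:2508.17587.

\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Methods of representation theory, Vol. II}, Wiley, 1987.

\bibitem{EG} D. Edidin and W. Graham, \emph{Characteristic classes in the Chow ring}, J. Algebraic Geom. 6 (1997), 431--443.

\bibitem{Ekedahl} T. Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv:0903.3143, and \emph{A geometric invariant of a finite group}, arXiv:0903.3148.

\bibitem{GS} H. Gillet and C. Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. 478 (1996), 127--176.

\bibitem{Goettsche} L. G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. 8 (2001), 613--627.

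\bibitem{Heinloth} F. Heinloth, \emph{A note on functional equations for zeta functions with values in Chow motives}, Ann. Inst. Fourier 57 (2007), 1927--1945; arXiv:math/0512237.

\bibitem{Kahn} B. Kahn, \emph{Motivic zeta functions of motives}, arXiv:math/0606424; see also \emph{Zeta functions and motives}, Pure Appl. Math. Q. 5 (2009), 507--570.

\bibitem{Kapranov} M. Kapranov, \emph{The elliptic curve in the S-duality theory and Eisenstein series for Kac--Moody groups}, arXiv:math/0001005.

\bibitem{Kelly} S. Kelly, \emph{Voevodsky motives and $l$dh-descent}, Ast\'erisque 391 (2017).

\bibitem{Kimura} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005), 173--201.

\bibitem{LL04} M. Larsen and V. A. Lunts, \emph{Rationality criteria for motivic zeta functions}, Compos. Math. 140 (2004), 1537--1560.

\bibitem{LL20} M. Larsen and V. A. Lunts, \emph{Irrationality of motivic zeta functions}, Duke Math. J. 169 (2020), 1--30.

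\bibitem{MR} J. S. Milne and N. Ramachandran, \emph{Integral motives and special values of zeta functions}, J. Amer. Math. Soc. 17 (2004), 499--555.

\bibitem{Shein} V. Shein, \emph{Singularities of symmetric powers and irrationality of motivic zeta functions}, arXiv:2508.15065.

\bibitem{SV} A. Suslin and V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996), 61--94.

\bibitem{Voevodsky} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143 (2000), 188--238.

\bibitem{VoevodskyEM} V. Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math. IH\'ES 112 (2010), 1--99.

\end{thebibliography}

\end{document}
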